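\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\PV}{{\rm P.V.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the nonlocal Bernstein estimates]
{A short proof of the Bernstein estimates\\ for integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interior gradient and one-sided second derivative estimates of Cabr\'e, Dipierro, and Valdinoci for convex fully nonlinear integro-differential equations, with constants independent of the order. We compare the function $\partial_e v+v^2$ with a barrier that blows up at the boundary, and integrate by parts once at the contact point. No extension problem and no interpolation inequality are needed. The same argument treats affine transformations of the fractional Laplacian, general kernels, and operators of indefinite order.
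\end{abstract}

\maketitle

\section{Introduction}

Bernstein's method \cite{Ber} bounds the derivatives of a solution by applying the maximum principle to a combination of the solution and its derivatives. The usual combination is $\eta^2(\partial_e v)^2+\sigma v^2$, where $\eta$ is a cutoff and $e$ is, here and below, a unit vector; see \cite[Chapter~9]{CC}. Cabr\'e, Dipierro, and Valdinoci \cite{CDV} brought this function to the nonlocal setting, and obtained gradient and semiconcavity estimates for convex equations. Their theory was later completed by Ros-Oton, Torres-Latorre, and Weidner \cite{RTW}. The purpose of this note is to reach the estimates of \cite{CDV} by a shorter route than in either work.

It is helpful to see the argument first for the Laplacian. Let $v$ be harmonic in a neighborhood of $\overline B_1\subset\R^n$, with $|v|\le1$, and set
\begin{equation}\label{phi}
\varphi:=\partial_e v+v^2 .
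\end{equation}
Then $\Delta\varphi=2|\nabla v|^2\ge\varphi^2/2$ wherever $\varphi\ge2$. On the other hand, $h:=48n\,(1-|x|^2)^{-2}$ satisfies $\Delta h\le h^2/2$ and blows up on $\partial B_1$. Hence $\varphi-h$ cannot have a positive maximum, and $\partial_e v\le h$ in $B_1$.

Both ingredients are known. The barrier is the one of Keller \cite{Kel} and Osserman \cite{Oss}, and an auxiliary function that is linear in the highest derivative was used by Athanasopoulos and Caffarelli \cite{AC} for the thin obstacle problem. We will show that this argument works directly for nonlocal operators, even though such operators cannot be applied to $h$.

\subsection{Pucci-type equations built from the fractional Laplacian}

Given $0<\lambda\le\Lambda$, denote by $\mathcal A$ the set of symmetric $n\times n$ matrices whose eigenvalues lie in $[\lambda,\Lambda]$. For $s\in(0,1)$ and $A\in\mathcal A$, let
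\[
\cL_A u(x):=c_{n,s}\,\PV\int_{\R^n}\frac{u(x)-u(x+z)}{|Az|^{n+2s}}\,dz,
\qquad
c_{n,s}:=\frac{s\,4^s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)},
\]
so that $\cL_{\rm Id}=(-\Delta)^s$. The main result to be proved is \cite[Theorem~1.1]{CDV}. We omit its hypothesis that $g_A$ depend continuously on $A$, which will not be needed.

\begin{theorem}\label{T:main}
Let $s\in(0,1)$, let $g_A\in W^{1,\infty}(B_1)$ for $A\in\mathcal A$, and suppose that $u\in C^\infty(\R^n)\cap W^{2,\infty}(\R^n)$ satisfies
\[
\sup_{A\in\mathcal A}\big(\cL_Au-g_A\big)=0\quad\text{everywhere in }B_1 .
\]

Then,
\[
\sup_{B_{1/2}}|\nabla u|\le C\Big(\|u\|_{L^\infty(\R^n)}+\sup_{A\in\mathcal A}\|g_A\|_{W^{1,\infty}(B_1)}\Big).
\]

If moreover every $g_A$ belongs to $W^{2,\infty}(B_1)$, then, for all unit vectors $e$,
\[
\sup_{B_{1/2}}\partial_e^2u\le C\Big(\|u\|_{L^\infty(\R^n)}+\sup_{A\in\mathcal A}\|g_A\|_{W^{2,\infty}(B_1)}\Big).
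\]
In both estimates, $C$ depends only on $n$, $\lambda$, and $\Lambda$.
\end{theorem}

Gradient bounds for nonlocal equations had been obtained earlier by Krylov--Safonov methods \cite{CS} and by the Ishii--Lions method \cite{BCCI}. For the second estimate, we know of two proofs. Each first establishes an inequality for a quadratic auxiliary function, such as \eqref{quad} below, and then combines it with a nonlocal maximum principle. In \cite{CDV}, the inequality comes from the Caffarelli--Silvestre extension and a maximum principle in the half-space. In \cite[Section~3]{RTW}, it comes from a decomposition of the kernel, estimates for cutoff functions, and an interpolation inequality, whose proof uses a second, auxiliary kernel. The constants in \cite{RTW} are stated for $s$ bounded away from zero.

Our proof does not pass through an inequality like \eqref{quad}. It does borrow two ideas from these papers: moving a derivative from the function onto the kernel, as in \cite{CDV,RTW}, and splitting the kernel at a scale that depends on the point, as in \cite{RTW}. The simplification comes from using \eqref{phi}, and from splitting with the weight
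\begin{equation}\label{weight}
m_r(z):=\min\big\{|z|^2/r^2,\,1\big\}.
\end{equation}
This weight vanishes at the origin at the same rate as a second difference. As a result, the loss caused by the barrier and the gain produced by the operator are multiples of one and the same integral of the kernel, and the order of the operator never enters the computation.

\subsection{Pucci-type equations with general kernels}

The proof uses very little about the operators. Fix $\kappa\ge1$. We write $L\in\fL_\kappa$ if
\[
Lu=a\,u-b\,\Delta u+\cL_Ku,\qquad
\cL_Ku(x):=\PV\int_{\R^n}\big(u(x)-u(x+z)\big)K(z)\,dz,
\]
where $a,b\ge0$ are constants, $K\in C^2(\R^n\setminus\{0\})$ is even and nonnegative, and
\begin{gather}
|z|\,|\nabla K(z)|+|z|^2\,|D^2K(z)|\le\kappa\,K(z)\quad\text{for all }z\ne0,\label{K1}\\
\frac1\kappa\le a+b+\int_{\R^n}\min\{|z|^2,1\}\,K(z)\,dz\le\kappa .\label{K2}
\end{gather}
Matrices are measured in the operator norm, and $\|\psi\|_{C^2}$ stands for the largest of the suprema of $|\psi|$, $|\nabla\psi|$, and $|D^2\psi|$ in $\R^n$. Since $K$ is even, $\cL_Ku(x)$ is well defined if $u$ is bounded in $\R^n$ and $C^{1,1}$ near $x$.

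Theorem~\ref{T:main} is a particular case of the following statement.

\begin{theorem}\label{T:gen}
Let $\{L_i\}_{i\in I}$ be any family in $\fL_\kappa$. Let $G\ge0$, and let $g_i:B_1\to\R$, $i\in I$, satisfy
\begin{equation}\label{G1}
g_i(x)\ge-G\quad\text{and}\quad|g_i(x)-g_i(y)|\le G\,|x-y|\qquad\text{for all }x,y\in B_1 .
\end{equation}
Suppose that $u\in C^\infty(B_1)\cap L^\infty(\R^n)$ satisfies
\begin{equation}\label{eq}
\sup_{i\in I}\big(L_iu-g_i\big)=0\quad\text{everywhere in }B_1 .
\end{equation}

Then, $|\nabla u|\le C\big(\|u\|_{L^\infty(\R^n)}+G\big)$ in $B_{1/2}$.

If moreover, for all $i\in I$,
\begin{equation}\label{G2}
g_i(x+z)+g_i(x-z)-2g_i(x)\le G\,|z|^2\qquad\text{whenever }x\pm z\in B_1,
\end{equation}
then $\partial_e^2u\le C\big(\|u\|_{L^\infty(\R^n)}+G\big)$ in $B_{1/2}$ for all unit vectors $e$. In both estimates, $C$ depends only on $n$ and $\kappa$.
\end{theorem}

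Observe that
\begin{equation}\label{mass}
s(1-s)\int_{\R^n}\frac{\min\{|z|^2,1\}}{|z|^{n+2s}}\,dz=\frac{|\partial B_1|}{2}\qquad\text{for all }s\in(0,1).
\end{equation}
Hence, even kernels that satisfy \eqref{K1} and are comparable to $s(1-s)|z|^{-n-2s}$ are admissible, with $\kappa$ independent of $s$. Theorem~\ref{T:gen} thus contains the gradient estimate of \cite[Theorem~1.3]{CDV}, uniformly in $s$. Semiconcavity for such kernels was Open problem~1.8 of \cite{CDV}, and was first proved in \cite{RTW}. That paper also covers viscosity solutions, while here, as in \cite{CDV}, we only deal with smooth ones.

Although we do not need the quadratic inequalities, the weight \eqref{weight} gives them in a few lines too.

\begin{theorem}\label{T:quad}
Let $\cL_K\in\fL_\kappa$, $v\in C^\infty(\R^n)\cap W^{1,\infty}(\R^n)$, $\eta\in C^\infty(\R^n)\cap W^{2,\infty}(\R^n)$, and $\sigma\ge\big(72\,\kappa\,\|\eta\|_{C^2}\big)^2$.

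Then, everywhere in $\R^n$,
\begin{equation}\label{quad}
\cL_K\big(\eta^2(\partial_ev)_+^2+\sigma v^2\big)\le2\eta^2(\partial_ev)_+\,\cL_K\partial_ev+2\sigma v\,\cL_Kv .
\end{equation}
The same holds with $(\partial_ev)_+$ replaced by $\partial_ev$ on both sides.
\end{theorem}

This contains Proposition~1.2 of \cite{CDV}, as well as its Theorem~1.5 without the remainder term. For kernels comparable to that of the fractional Laplacian, both inequalities are due to \cite{RTW}.

\subsection{Convex equations of indefinite order}

For a probability measure $\mu$ on $[0,1]$, let $\cL_\mu:=\int_{[0,1]}(-\Delta)^s\,d\mu(s)$, where $(-\Delta)^0$ is the identity. Let $F:\R^J\to\R$, and assume that there are a map $\alpha:\R^J\to[0,+\infty)^J$ and constants $0<\vartheta_0\le\Theta_0$ such that, for all $p,q\in\R^J$,
\begin{equation}\label{F}
\vartheta_0\le\sum_{j=1}^J\alpha_j(p)\le\Theta_0
\qquad\text{and}\qquad F(q)-F(p)\ge\alpha(p)\cdot(q-p).
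\end{equation}
The next result, \cite[Theorem~1.9]{CDV}, is another particular case of Theorem~\ref{T:gen}.

\begin{theorem}\label{T:ind}
Let $F$ satisfy \eqref{F}, let $\mu_1,\dots,\mu_J$ be probability measures on $[0,1]$, and let $g_1,\dots,g_J\in W^{k,\infty}(B_1)$, with $k\in\{1,2\}$. Suppose that $u\in C^\infty(\R^n)\cap W^{2,\infty}(\R^n)$ satisfies
\[
F\big(\cL_{\mu_1}u-g_1,\dots,\cL_{\mu_J}u-g_J\big)=0\quad\text{everywhere in }B_1 .
\]

Then, for all unit vectors $e$,
\[
\sup_{B_{1/2}}\partial_e^ku\le C\Big(\|u\|_{L^\infty(\R^n)}+|F(0)|+\max_{j}\|g_j\|_{W^{k,\infty}(B_1)}\Big),
\]
where $C$ depends only on $n$, $\vartheta_0$, and $\Theta_0$.
\end{theorem}

The choice $F(p)=\max\{p_1,p_2\}$, $\mu_1=\delta_s$, $\mu_2=\delta_0$ gives the estimates for the obstacle problem in \cite[Corollary~1.10]{CDV}.

\subsection*{Organization of the paper}

Section~\ref{S:key} contains the computation at a contact point. In Section~\ref{S:max} we introduce the barrier and differentiate the equation. Theorems~\ref{T:main}, \ref{T:gen}, and~\ref{T:ind} are deduced in Section~\ref{S:proofs}. Section~\ref{S:quad} proves Theorem~\ref{T:quad} and is not used elsewhere. No result from the works cited above enters the proofs.

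\section{The key inequality at a contact point}\label{S:key}

In this section, $L\in\fL_\kappa$ has kernel $K$, and $v\in C^\infty(\R^n)\cap W^{1,\infty}(\R^n)$. We fix $x\in\R^n$ and $r\in(0,1]$. With $m_r$ as in \eqref{weight}, we consider the finite quantities
\begin{equation}\label{MQ}
M_r:=\int_{\R^n}m_r(z)\,K(z)\,dz\qquad\text{and}\qquad Q:=\int_{\R^n}\big|v(x+z)-v(x)\big|^2K(z)\,dz .
\end{equation}
Expanding the square, we see that
\begin{equation}\label{square}
2v(x)\,\cL_Kv(x)=\cL_K(v^2)(x)+Q .
\end{equation}

\begin{lemma}\label{L:parts}
We have
\[
\left|\int_{\R^n}\partial_ev(x+z)\,m_r(z)\,K(z)\,dz\right|\le\frac{3\kappa}{r}\sqrt{M_r\,Q}.
\]
\end{lemma}

\begin{proof}
Since $|z|\,|\nabla m_r|\le2m_r$ almost everywhere and $\sqrt{m_r}\le|z|/r$, condition \eqref{K1} gives
\begin{equation}\label{grad}
|\nabla(m_rK)|\le3\kappa\,\frac{m_rK}{|z|}\le\frac{3\kappa}{r}\sqrt{m_r}\,K .
\end{equation}
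Let $\delta(z):=v(x+z)-v(x)$. By \eqref{grad} and the Cauchy--Schwarz inequality, $|\delta|\,m_rK/|z|$ is integrable in $\R^n$. Hence $\int_{\partial B_t}|\delta|\,m_rK$ tends to zero along a sequence $t\to0$ and along a sequence $t\to+\infty$. We may therefore integrate by parts with no boundary terms, and obtain
\[
\left|\int_{\R^n}\partial_e\delta\;m_rK\,dz\right|
=\left|\int_{\R^n}\delta\;\partial_e(m_rK)\,dz\right|
\le\frac{3\kappa}{r}\int_{\R^n}|\delta|\sqrt{m_r}\,K\,dz
\le\frac{3\kappa}{r}\sqrt{M_r\,Q}.\qedhere
\]
\end{proof}

The next result plays the role of the inequality $\Delta\varphi\ge\varphi^2/2$ from the Introduction. We set
\[
C_0:=4\kappa^2+n .
\]

\begin{proposition}\label{P:key}
Assume that $|v|\le1$ in $\R^n$ and that $\varphi:=\partial_ev+v^2$ satisfies
\begin{equation}\label{touch}
\varphi(x)\ge\frac{C_0}{r^2}\qquad\text{and}\qquad
\varphi(x+z)+\varphi(x-z)-2\varphi(x)\le\frac{|z|^2}{r^4}\quad\text{for all }z\in B_r .
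\end{equation}

Then,
\[
L\partial_ev(x)+2v(x)\,Lv(x)\ge\frac1\kappa .
\]
\end{proposition}

\begin{proof}
By \eqref{square} and the product rule, at the point $x$ we have
\begin{equation}\label{three}
L\partial_ev+2v\,Lv=a\,\big(\varphi+v^2\big)+b\,\big(2|\nabla v|^2-\Delta\varphi\big)+\big(\cL_K\varphi+Q\big).
\end{equation}
The first bracket is at least $1$. So is the second, since \eqref{touch} gives $|\nabla v|\ge\varphi-1\ge nr^{-2}$ and $\Delta\varphi\le nr^{-4}$.

For the third, we write $K=(1-m_r)K+m_rK$. The first piece is even, nonnegative, and vanishes outside $B_r$. Thus, by \eqref{touch},
\[
\PV\int_{\R^n}\big(\varphi(x)-\varphi(x+z)\big)(1-m_r)K\,dz\ge-\frac1{2r^4}\int_{B_r}|z|^2K\,dz\ge-\frac{M_r}{2r^2}.
\]
For the second piece, we use $v^2\le1$, Lemma~\ref{L:parts}, and Young's inequality:
\begin{align*}
\int_{\R^n}\big(\varphi(x)-\varphi(x+z)\big)\,m_rK\,dz
&\ge\big(\varphi(x)-1\big)M_r-\frac{3\kappa}{r}\sqrt{M_r\,Q}\\
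&\ge\Big(\varphi(x)-1-\frac{9\kappa^2}{4r^2}\Big)M_r-Q .
\end{align*}
Adding the two bounds and recalling that $r\le1\le\kappa$, we get
\[
\cL_K\varphi(x)+Q\ge\Big(\varphi(x)-\frac{4\kappa^2}{r^2}\Big)M_r\ge M_r\ge M_1 .
\]
Hence \eqref{three} is at least $a+b+M_1$, which is at least $1/\kappa$ by \eqref{K2}.
\end{proof}

\section{A maximum estimate and the linearized inequalities}\label{S:max}

\subsection{Comparison with the barrier}

Hypothesis \eqref{touch} is local. This is what allows us to use a barrier that blows up.

\begin{proposition}\label{P:max}
Let $R\in(0,1]$ and $v\in C^\infty(\R^n)\cap W^{1,\infty}(\R^n)$, with $|v|\le1$ in $\R^n$. Assume that for each $x\in B_R$ there is an operator $L\in\fL_\kappa$, possibly depending on $x$, such that
\begin{equation}\label{sub}
L\partial_ev(x)+2v(x)\,Lv(x)<\frac1\kappa .
\end{equation}

Then,
\[
\partial_ev(x)\le\frac{(36\,C_0)^2}{(R^2-|x|^2)^2}\qquad\text{for all }x\in B_R .
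\]
\end{proposition}

\begin{proof}
Let $\rho(y):=R^2-|y|^2$, $N:=6\sqrt{C_0}$, and $h:=N^4\rho^{-2}$. It suffices to show that $\varphi:=\partial_ev+v^2\le h$ in $B_R$. If this fails, then $\varphi-h$ attains a positive maximum over $B_R$ at some point $x\in B_R$. Setting $r:=\rho(x)/(6N)\in(0,1]$, we have
\[
\varphi(x)>h(x)=C_0\,r^{-2}.
\]
For $y\in B_r(x)$ we have $\rho(y)\ge\rho(x)-3r\ge\rho(x)/2$. In particular $y\in B_R$, and
\[
|D^2h(y)|=\frac{N^4\,\big|24\,y\otimes y+4\rho(y)\,{\rm Id}\big|}{\rho(y)^4}\le\frac{24\cdot16\,N^4}{\rho(x)^4}\le\frac1{r^4}.
\]
Since $x$ maximizes $\varphi-h$, it follows that, for all $z\in B_r$,
\[
\varphi(x+z)+\varphi(x-z)-2\varphi(x)\le h(x+z)+h(x-z)-2h(x)\le r^{-4}|z|^2 .
\]
Thus \eqref{touch} holds, and Proposition~\ref{P:key} contradicts \eqref{sub}.
\end{proof}

\subsection{Differentiating the equation}

Proposition~\ref{P:max} requires a bound on $v$ in all of $\R^n$, whereas $\partial_eu$ will only be controlled inside $B_1$. The standard remedy is to cut off the solution and to move its tail into the source terms.

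\begin{lemma}\label{L:lin}
Let $L_i$, $g_i$, and $u$ be as in Theorem~\ref{T:gen}, with $\|u\|_{L^\infty(\R^n)}+G\le1$. Let $R\in(0,7/8]$, and let $\bar u:=\chi u$, where $\chi\in C_c^\infty(B_{R+1/8})$, $0\le\chi\le1$, and $\chi=1$ in $B_{R+1/16}$.

Then, for each $x\in B_R$ and each unit vector $e$, there exists $i\in I$ such that
\[
L_i\bar u(x)\ge-C_1,\qquad|L_i\partial_e\bar u(x)|\le C_1,
\]
and, if \eqref{G2} holds, also $L_i\partial_e^2\bar u(x)\le C_1$. Here $C_1$ depends only on $n$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $K_i$ be the kernel of $L_i$. In $B_R$ we have $L_i\bar u=L_iu+T_i$, where
\[
T_i(x):=\int_{\R^n}\big(1-\chi(y)\big)\,u(y)\,K_i(y-x)\,dy .
\]
Only points with $|y-x|\ge1/16$ contribute. By \eqref{K1} and \eqref{K2}, the integral of $K_i+|\nabla K_i|+|D^2K_i|$ over $\R^n\setminus B_{1/16}$ is bounded in terms of $\kappa$. Hence $\|T_i\|_{W^{2,\infty}(B_R)}$ is bounded in terms of $n$ and $\kappa$. Setting $f_i:=L_i\bar u$ and $\bar g_i:=g_i+T_i$, we conclude that
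\[
\sup_{i\in I}\,(f_i-\bar g_i)=0\quad\text{in }B_R,
\]
and that $\bar g_i$ satisfies in $B_R$ the conditions assumed on $g_i$, with a constant $\bar G=\bar G(n,\kappa)$ in place of $G$.

Each $L_i$ is translation invariant, and $|L_i\psi|\le2n\kappa\,\|\psi\|_{C^2}$ by \eqref{K2}. Since $\bar u\in C_c^\infty(\R^n)$, it follows that $\partial_e^kf_i=L_i\partial_e^k\bar u$ for every $k$, and that this function is bounded uniformly in~$i$.

Given $0<t<R-|x|$, choose $i$ with $f_i(x)-\bar g_i(x)\ge-t^3$. Then $f_i(x)\ge-\bar G-t^3$ and, since $f_i\le\bar g_i$ in $B_R$,
\[
f_i(x\pm te)-f_i(x)\le\bar g_i(x\pm te)-\bar g_i(x)+t^3 .
\]
By Taylor's formula, these two inequalities give $\pm\partial_ef_i(x)\le\bar G+O(t)$. Under \eqref{G2}, their sum gives $\partial_e^2f_i(x)\le\bar G+O(t)$. The bounds on the terms $O(t)$ depend on $\bar u$ but not on $i$. Taking $t$ small, we obtain the lemma with $C_1:=\bar G+1$.
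\end{proof}

\section{Derivative estimates: proofs of Theorems~\ref{T:main}, \ref{T:gen}, and~\ref{T:ind}}\label{S:proofs}

We now apply Proposition~\ref{P:max} twice, first to the solution and then to its derivative.

\begin{proof}[Proof of Theorem~\ref{T:gen}]
By homogeneity, we may assume that $\|u\|_{L^\infty(\R^n)}+G\le1$. The positive constants $\e$, $C$, and $C_2$ below depend only on $n$ and $\kappa$.

For the gradient bound, we use Lemma~\ref{L:lin} with $R=7/8$ and take $v:=\e(\bar u-1)$, so that $-2\e\le v\le0$ in $\R^n$. Given $x\in B_R$, let $i$ be the index provided by the lemma. Since $L_i1\le\kappa$, we have $L_iv(x)\ge-\e(C_1+\kappa)$, and therefore
\[
L_i\partial_ev(x)+2v(x)\,L_iv(x)\le\e\,C_1+4\e^2(C_1+\kappa).
\]
If $\e$ is small enough, Proposition~\ref{P:max} applies and gives $\partial_eu\le C$ in $B_{3/4}$. As $e$ is arbitrary,
\begin{equation}\label{lip}
|\nabla u|\le C\quad\text{in }B_{3/4}.
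\end{equation}

Assume now \eqref{G2}. We use Lemma~\ref{L:lin} with $R=5/8$ and a fixed cutoff $\chi$. This time $\chi$ is supported in $B_{3/4}$, and so \eqref{lip} gives $|\nabla\bar u|\le C_2$ in all of $\R^n$. The function $v:=\e\,\partial_e\bar u$ satisfies $|v|\le\e\,C_2$ in $\R^n$ and, for $x\in B_R$ and the corresponding index $i$,
\[
L_i\partial_ev(x)+2v(x)\,L_iv(x)\le\e\,C_1+2\e^2C_1C_2 .
\]
If $\e$ is small enough, Proposition~\ref{P:max} gives $\partial_e^2u\le C$ in $B_{1/2}$.
\end{proof}

It remains to check that the other two theorems fit into this framework.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Differentiating $K_A(z):=c_{n,s}|Az|^{-n-2s}$, we find
\[
|z|\,|\nabla K_A|\le(n+2)\,\frac\Lambda\lambda\,K_A
\qquad\text{and}\qquad
|z|^2\,|D^2K_A|\le(n+2)(n+3)\,\frac{\Lambda^2}{\lambda^2}\,K_A .
\]
Moreover, $\Lambda^{-n-2s}K_{\rm Id}\le K_A\le\lambda^{-n-2s}K_{\rm Id}$ and, by \eqref{mass},
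\[
\int_{\R^n}\min\{|z|^2,1\}\,K_{\rm Id}(z)\,dz=\frac{4^s\,\Gamma(\frac n2+s)}{\Gamma(\frac n2)\,\Gamma(2-s)}.
\]
The right-hand side is positive and continuous for $s$ in the closed interval $[0,1]$. Hence $\cL_A\in\fL_\kappa$ for some $\kappa$ depending only on $n$, $\lambda$, and $\Lambda$. The two estimates follow from Theorem~\ref{T:gen}, taking for $G$ a dimensional multiple of $\sup_A\|g_A\|_{W^{k,\infty}(B_1)}$, with $k=1$ and $k=2$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ind}]
Let $c_p:=\alpha(p)\cdot p-F(p)$. By \eqref{F}, we have $F(q)=\max_{p\in\R^J}\big(\alpha(p)\cdot q-c_p\big)$, and in particular $c_p\ge-F(0)$. Thus $u$ solves \eqref{eq} with $I=\R^J$ and with the operators and source terms
\[
L_p:=\sum_{j=1}^J\alpha_j(p)\,\cL_{\mu_j}\qquad\text{and}\qquad\tilde g_p:=c_p+\sum_{j=1}^J\alpha_j(p)\,g_j .
\]
By the previous proof, all the operators $(-\Delta)^s$ with $s\in[0,1]$ lie in one class $\fL_{\kappa(n)}$, the cases $s=0$ and $s=1$ being immediate. Each $L_p$ is the integral of $(-\Delta)^s$ against a nonnegative measure with total mass in $[\vartheta_0,\Theta_0]$. Integrating \eqref{K1} and \eqref{K2} against this measure, we see that $L_p\in\fL_\kappa$ with $\kappa$ depending only on $n$, $\vartheta_0$, and $\Theta_0$. We conclude by Theorem~\ref{T:gen}, taking for $G$ a dimensional multiple of $|F(0)|+\Theta_0\max_j\|g_j\|_{W^{k,\infty}(B_1)}$.
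\end{proof}

\section{Quadratic auxiliary functions: proof of Theorem~\ref{T:quad}}\label{S:quad}

We split the kernel as in Proposition~\ref{P:key}, with $\eta^{-2}$ now acting as the barrier.

\begin{proof}[Proof of Theorem~\ref{T:quad}]
By homogeneity, we may assume that $\|\eta\|_{C^2}=1$. We will prove \eqref{quad} for all $\sigma\ge(72\kappa)^2/2$. The version without positive parts then follows by adding \eqref{quad} for $v$ and for $-v$, each written with $\sigma/2$ in place of $\sigma$.

After a translation, we work at $x=0$ and use the notation \eqref{MQ}. Let $w:=\partial_ev$, $w_0:=w(0)$, and $\eta_0:=\eta(0)$. By \eqref{square}, we have to show that
\[
D:=\cL_K(\eta^2w_+^2)(0)-2\eta_0^2\,(w_0)_+\,\cL_Kw(0)\le\frac{(72\kappa)^2}{2}\,Q .
\]
If $\eta_0\,(w_0)_+=0$, then $\eta^2w_+^2$ has a global minimum at the origin, and $D\le0$. Changing the sign of $\eta$ if necessary, we may thus assume that $\eta_0>0$ and $w_0>0$. In this case,
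\[
D=\PV\int_{\R^n}HK\,dz,\qquad\text{where }H:=2\eta_0^2w_0\,w-\eta^2w_+^2-\eta_0^2w_0^2 .
\]

Let $r:=\eta_0/12$. In $B_r$ we have $\eta\ge\eta_0/2$, and hence $|D^2(\eta^{-2})|\le8\eta^{-4}\le128\,\eta_0^{-4}$. Using $w\le w_+$ and completing the square, we also have $H\le\eta_0^4w_0^2\,(\eta^{-2}-\eta_0^{-2})$ in $B_r$. Consequently,
\[
H(z)+H(-z)\le128\,w_0^2\,|z|^2\le\eta_0^2w_0^2\,m_r(z)\qquad\text{for all }z\in B_r .
\]
Setting $X:=\eta_0w_0\sqrt{M_r}$, we deduce that
\[
\PV\int_{\R^n}H\,(1-m_r)K\,dz\le\frac{X^2}2 .
\]
For the other piece of the kernel, we discard the term $-\eta^2w_+^2$ and use Lemma~\ref{L:parts}:
\[
\int_{\R^n}H\,m_rK\,dz\le2\eta_0^2w_0\,\frac{3\kappa}{r}\sqrt{M_r\,Q}-X^2=72\kappa\,X\sqrt Q-X^2 .
\]
Adding the last two inequalities gives $D\le72\kappa\,X\sqrt Q-X^2/2\le(72\kappa)^2\,Q/2$.
\end{proof}

\end{document}
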